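\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,esint,mathtools}
\usepackage{amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hB}{\widehat{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\uppercase{On the sharp exponent for the density \\ of solenoidal test fields \\ in higher-order Sobolev spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a divergence-free field in $W^{m,p}_0(\Omega;\R^n)$ is the limit of divergence-free fields in $C_c^\infty(\Omega;\R^n)$, when nothing is assumed about the boundary of $\Omega$. For $n\ge2$ and $1<p<\infty$, we prove that this holds for every $m\ge2$ and every bounded open set $\Omega\subset\R^n$ if and only if
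\[
p>\frac n2 .
\]
The positive part covers all exponents in the plane and the spaces $H^m$ in three dimensions. For $m\ge2$, it removes the geometric hypotheses from the planar results of Del Nin and Wu \cite{DW}. The negative part gives bounded domains on which density fails; for $H^3$ in four dimensions, a cube with a discrete set removed is such a domain. The density proof combines a Whitney-type truncation built from weighted mean values with a Hardy-type inequality that needs no regularity of the boundary.
\end{abstract}

\section{Introduction}\label{sec:intro}
\subsection{Background}\label{subsec:bg}
The space of incompressible velocity fields vanishing on the boundary of an open set $\Omega\subset\R^n$ has two natural definitions. One may take the closure in $W^{m,p}$ of the divergence-free (solenoidal) test fields, or one may take all solenoidal fields in $W^{m,p}_0(\Omega;\R^n)$. The subject of this paper is whether the two spaces agree. For $p=2$ this is the uniqueness problem for the Stokes system of order $2m$,
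\begin{equation}\label{eq:stokes}
(-\Delta)^m u+D\pi=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u\in W^{m,2}_0(\Omega;\R^n),\quad \pi\in\mathcal D'(\Omega).
\end{equation}

Without the divergence constraint, approximation by test functions is well understood. On any open set, a function in $W^{m,p}(\R^n)$, $1<p<\infty$, belongs to $W^{m,p}_0(\Omega)$ exactly when its derivatives of order less than $m$ vanish quasi-everywhere outside $\Omega$. For $m=1$ this is classical. For $m\ge2$, where functions cannot be truncated, it is the spectral synthesis theorem of Hedberg \cite{He} and Hedberg and Wolff \cite{HW}; see \cite[Theorem 9.1.3]{AH}. The approximation is obtained by multiplying with cut-off functions, and this operation destroys the divergence constraint.

For solenoidal fields, Heywood \cite{Hey} and Ladyzhenskaya and Solonnikov \cite{LS} found unbounded domains on which the two spaces differ, because of a nonzero flux to infinity. On bounded Lipschitz domains they agree for all $m$ and $1<p<\infty$, since the error caused by a cut-off can be removed with Bogovski\u{\i}'s solution of the divergence equation \cite{Bog}. On rough domains that equation is in general not solvable. We refer to \cite[Sections III.4 and III.7]{Ga} for the classical theory.

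The closest earlier work is that of Del Nin and Wu \cite{DW}, who treat bounded planar domains and arbitrary $m$. Starting from an observation of \v{S}ver\'ak, they apply Hedberg's theorem to the stream function, and they prove that the two spaces agree in the following cases:
\begin{itemize}
\item $p>2$, and a certain subset of $\partial\Omega$ has Lebesgue measure zero;
\item $p\le2$, and $\R^2\setminus\Omega$ is a finite union of disjoint closed sets, each of which is connected or Ahlfors regular of dimension less than $2$.
\end{itemize}
They record the case of general bounded domains as an open problem \cite[Section 1.1]{DW}.

Our approach comes from the theory of very weak solutions. There a solution is not admissible as a test function, and Lewis \cite{Le} replaced it by a Lipschitz truncation. For higher-order systems with double phase growth, Kaiho \cite{Ka} recently constructed the truncation directly on a Whitney covering. His construction uses mean value polynomials weighted by the functions of the partition of unity, so that derivatives can be moved onto the weights. The difficulty in \eqref{eq:stokes} is of the same kind: one wants to test the equation with $u$, but $\pi$ is only a distribution in $\Omega$. We apply the weighted construction to both $u$ and $\pi$, with $\Omega$ in the role of the bad set. This proves density for $m\ge2$ and $p>n/2$. We then show by a counterexample that this range of $p$ cannot be enlarged.

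\subsection{Main theorems}\label{subsec:main}
In the whole paper $n\ge2$ and $m\ge2$ are integers and $1<p<\infty$. The space $W^{m,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{m,p}(\R^n)$, so its elements are defined on all of $\R^n$.

\begin{dfn}\label{def:V}
For an open set $\Omega\subset\R^n$, let
\[
C^\infty_{c,\sigma}(\Omega)\coloneqq\{w\in C_c^\infty(\Omega;\R^n):\dv w=0\}.
\]
We write $V^{m,p}(\Omega)$ for the closure of $C^\infty_{c,\sigma}(\Omega)$ in $W^{m,p}(\R^n;\R^n)$, and we put
\[
\hV^{m,p}(\Omega)\coloneqq\{u\in W^{m,p}_0(\Omega;\R^n):\dv u=0\}.
\]
\end{dfn}

\begin{rem}
Clearly $V^{m,p}(\Omega)\subset\hV^{m,p}(\Omega)$. In \cite{DW} the larger space is defined by the vanishing of traces outside $\Omega$. By the spectral synthesis theorem this gives the same space. Our proofs do not use that theorem.
\end{rem}

\begin{thm}\label{thm:main}
Let $m\ge2$ and $p>n/2$. Then
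\[
V^{m,p}(\Omega)=\hV^{m,p}(\Omega)
\]
for every open set $\Omega\subset\R^n$ of finite measure.
\end{thm}

\begin{thm}\label{thm:counter}
Assume that
\begin{equation}\label{eq:range}
3\le m<2\lfloor n/p\rfloor,
\end{equation}
and let $Q=(0,2)\times(-1,1)^{n-1}$. Then there exist a relatively closed set $K\subset Q$ of Hausdorff dimension at most $n-3$ and a field $u\in C_c^\infty(\R^n;\R^n)$ such that
\[
u\in\hV^{m,p}(Q\setminus K)\quad\text{and}\quad u\notin V^{m,p}(Q\setminus K).
\]
If $m=3$ and $\frac{n-1}2<p\le\frac n2$, then $K$ can be taken to be discrete.
\end{thm}

For $m=3$, condition \eqref{eq:range} means $p\le n/2$. Hence the two theorems identify the critical exponent.

\begin{cor}\label{cor:sharp}
The following statements are equivalent:
\begin{description}
\item[(i)] $V^{m,p}(\Omega)=\hV^{m,p}(\Omega)$ for every $m\ge2$ and every bounded open set $\Omega\subset\R^n$.
\item[(ii)] $V^{3,p}(\Omega)=\hV^{3,p}(\Omega)$ for every bounded connected open set $\Omega\subset\R^n$.
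\item[(iii)] $p>n/2$.
\end{description}
\end{cor}

\begin{cor}\label{cor:stokes}
If $n\in\{2,3\}$, $m\ge2$ and $|\Omega|<\infty$, then for each $f\in W^{-m,2}(\Omega;\R^n)$ there is exactly one velocity $u$ solving \eqref{eq:stokes}. If $n\ge4$ and $m=3$, then there is a bounded domain on which \eqref{eq:stokes} with $f=0$ has a solution $u\neq0$.
\end{cor}

\begin{rem}
For $n=2$, Theorem \ref{thm:main} applies to every $p\in(1,\infty)$. Thus the hypotheses of \cite{DW} on the domain are unnecessary when $m\ge2$. Theorem \ref{thm:counter} shows that the question for general bounded domains has a negative answer; we are not aware of an earlier bounded counterexample. We do not treat $m=1$. For $p\le n/2$, our results also do not decide the individual orders $m=2$ and $m\ge2\lfloor n/p\rfloor$.
\end{rem}

\subsection{Outline of proof}\label{subsec:outline}
Let $\rho(x)\coloneqq\dist(x,\R^n\setminus\Omega)$. A functional that vanishes on $V^{m,p}(\Omega)$ is the gradient of a distribution $\pi$, and we have to show that it vanishes at each $u\in\hV^{m,p}(\Omega)$. Gluing the weighted mean values of $\pi$ gives a smooth function $\bar\pi$ with $\rho^mD\bar\pi\in L^{p'}$. If $\rho^{-m}u$ belonged to $L^p$, then $u\cdot D\bar\pi$ would be integrable, and truncating $\bar\pi$ would show that its integral is zero.

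For $p\le n$, however, Hardy's inequality is not available on general open sets. The following substitute holds down to the exponent $n/2$.

\begin{thm}\label{thm:hardy}
Let $\Omega\subset\R^n$ be an open set of finite measure. There is a smooth map $\Phi:\Omega\to\R^n$ with $|\Phi(x)-x|\le c(n)\rho(x)$ and $|D\Phi|\le c(n)$ such that, for all $m\ge2$, $p>n/2$ and $v\in W^{m,p}_0(\Omega)$,
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|v(\Phi(x))|^p}{\rho(x)^{mp}}\,dx\le c(n,m,p)\int_\Omega|D^mv|^p\,dx .
\end{equation}
\end{thm}

The point $\Phi(x)$ is a convex combination of boundary points near $x$. Since $2p>n$, the derivatives of $v$ of order $m-2$ are continuous and vanish at these boundary points. The corresponding derivatives of the mean value polynomial are affine, so they are small on the whole convex hull.

We regard $u$ as a closed $(n-1)$-form and pull it back by $\Phi$. The resulting field $\widetilde u$ satisfies $\rho^{-m}\widetilde u\in L^p$. Cut-off functions built from the weighted mean values of $D^{m-1}u$ allow us to replace $u$ by $\widetilde u$, and then $\bar\pi$ can be truncated. The pull-back is a variant of Schiffer's Whitney extension of closed forms \cite{Sc}, which uses fluxes through simplices with vertices in the good set.

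The counterexample exploits the failure of the convex hull estimate. Take $m=3$ and $p\le n/2$. A fine net on a hypersurface can then act as an impermeable wall, much as in the homogenization of sieves \cite{MK}, without forcing the first derivatives to vanish. Between two close walls, the flux of a solenoidal field is conserved, and it measures the second normal derivative of the field. This derivative lies in $W^{1,p}$ and has a trace on hypersurfaces. Consequently, two finely interlaced families of channels must carry nearly proportional fluxes. We build an infinite chain of such families running to the boundary. A solenoidal test field has no flux far along the chain, and hence almost none at its beginning.

Section \ref{sec:pre} collects the tools. Theorem \ref{thm:hardy} is proved in Section \ref{sec:hardy} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:counter} contains the counterexample and the proofs of the corollaries.

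\section{Preliminaries}\label{sec:pre}
The letter $c$ stands for a positive constant whose value may change. In Sections \ref{sec:pre}--\ref{sec:main} it depends only on $n$, $m$ and $p$. We write $D^\ell v$ for the array of all derivatives $\partial_{i_1}\cdots\partial_{i_\ell}v$, and $p'=p/(p-1)$. For a ball $B$, the concentric ball with $\lambda$ times the radius is $\lambda B$.

Until the end of Section \ref{sec:main}, we assume that $\Omega$ is open and
\begin{equation}\label{eq:standing}
0<|\Omega|<\infty,\qquad p>\frac n2,\qquad q\coloneqq\frac12\Big(\frac n2+p\Big).
\end{equation}
Thus $1\le n/2<q<p$. By Poincar\'e's inequality, $\|D^mv\|_{L^p}$ is an equivalent norm on $W^{m,p}_0(\Omega)$. By Sobolev's embedding, each $v\in W^{m,p}_0(\Omega)$ is of class $C^{m-2}(\R^n)$, and
\begin{equation}\label{eq:vanish}
D^\ell v(z)=0\quad\text{for all }z\in\R^n\setminus\Omega\text{ and }0\le\ell\le m-2 .
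\end{equation}

\subsection{Whitney covering}\label{subsec:whitney}
Apply Vitali's covering lemma to the balls $B(x,\rho(x)/200)$, $x\in\Omega$. We obtain balls $B_i=B(x_i,r_i)$, $i\in\N$, with $r_i=\rho(x_i)/20$, such that the balls $\frac1{10}B_i$ are disjoint and the balls $\frac12B_i$ cover $\Omega$. Choose $z_i\in\R^n\setminus\Omega$ with $|z_i-x_i|=\rho(x_i)$, and put
\[
A_i\coloneqq\{j\in\N:B_j\cap B_i\ne\emptyset\},\qquad \hB_i\coloneqq50B_i .
\]
Since $\rho$ is $1$-Lipschitz, the covering has the following properties.
\begin{description}
\item[(W1)] $15r_i\le\rho\le25r_i$ in $5B_i$.
\item[(W2)] If $j\in A_i$, then $\frac12r_i\le r_j\le2r_i$, $B_j\subset5B_i$ and $z_j\in\hB_i$.
\item[(W3)] $\sharp A_i\le c$, each point lies in at most $c$ of the balls $5B_i$, and each compact subset of $\Omega$ meets only finitely many $B_i$.
\end{description}
The usual construction (see \cite[Chapter VI]{St}) gives nonnegative functions $\psi_i\in C_c^\infty(B_i)$ with
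\begin{equation}\label{eq:partition}
\sum_i\psi_i=1\ \text{in }\Omega,\qquad \int\psi_i\ge c^{-1}|B_i|,\qquad |D^\ell\psi_i|\le cr_i^{-\ell}\quad(0\le\ell\le m).
\end{equation}
If $(\lambda_j)$ is a sequence of numbers or vectors, then $\sum_j\lambda_j\psi_j=\lambda_i+\sum_{j\in A_i}(\lambda_j-\lambda_i)\psi_j$ in $B_i$. Hence
\begin{equation}\label{eq:glue}
\Big|D^\ell\sum_j\lambda_j\psi_j\Big|\le cr_i^{-\ell}\max_{j\in A_i}|\lambda_j-\lambda_i|\quad\text{in }B_i,\quad 1\le\ell\le m .
\end{equation}

Let $M$ be the uncentered maximal operator. For $f\in L^p(\R^n)$ we have $\fint_{\hB_i}|f|^q\le M(|f|^q)$ in $B_i$. Since $M$ is bounded on $L^{p/q}$, property \textbf{(W3)} gives
\begin{equation}\label{eq:max}
\sum_i\Big(\fint_{\hB_i}|f|^q\Big)^{\frac pq}|B_i|\le c\int_{\R^n}|f|^p .
\end{equation}

\subsection{Weighted mean value polynomial}\label{subsec:poly}
As in \cite{Ka}, the functions $\psi_i$ also serve as weights. We put
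\[
\eta_i\coloneqq\frac{\psi_i}{\int\psi_i},\qquad (f)_i\coloneqq\int f\eta_i .
\]
For $v\in W^{m,p}(\R^n)$, let $P_iv$ be the polynomial of degree at most $m-1$ such that
\begin{equation}\label{eq:P}
\big(D^\ell(v-P_iv)\big)_i=0\quad\text{for }0\le\ell\le m-1 .
\end{equation}
These conditions determine the coefficients one degree at a time, starting from the highest. In particular, $D^{m-1}P_iv=(D^{m-1}v)_i$.

\begin{lem}\label{lem:poly}
Let $v\in W^{m,p}(\R^n)$ and $g_i\coloneqq(\fint_{\hB_i}|D^mv|^q)^{1/q}$. Then
\begin{description}
\item[(i)] $|D^{m-2}(v-P_iv)|\le cr_i^2g_i$ in $\hB_i$;
\item[(ii)] $|(D^{m-1}v)_j-(D^{m-1}v)_i|\le cr_ig_i$ for $j\in A_i$;
\item[(iii)] $\|D^{m-1}v-(D^{m-1}v)_i\|_{L^p(B_i)}\le cr_i\|D^mv\|_{L^p(B_i)}$.
\end{description}
\end{lem}

\begin{proof}
Let $B\in\{B_i,\hB_i\}$ and $s\in\{p,q\}$. Since $0\le\eta_i\le c/|B|$ and $\int\eta_i=1$, the weighted mean $(f)_i$ differs from the ordinary mean $f_B$ by at most $c\fint_B|f-f_B|$. Poincar\'e's inequality therefore yields
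\[
\|f-(f)_i\|_{L^s(B)}\le cr_i\|Df\|_{L^s(B)} .
\]
This proves \textbf{(iii)}. Using it twice together with \eqref{eq:P}, we also get
\begin{equation}\label{eq:poinc}
\Big(\fint_{\hB_i}|D^\ell(v-P_iv)|^q\Big)^{\frac1q}\le cr_i^{m-\ell}g_i\quad\text{for }m-2\le\ell\le m .
\end{equation}
As $2q>n$, the scaled embedding $W^{2,q}(\hB_i)\subset L^\infty(\hB_i)$ gives \textbf{(i)}. The left-hand side of \textbf{(ii)} equals $|(D^{m-1}(v-P_iv))_j|$, so \textbf{(ii)} follows from \textbf{(W2)} and \eqref{eq:poinc}.
\end{proof}

\subsection{The divergence equation}\label{subsec:div}
We use two classical results. The first is due to Bogovski\u{\i} \cite{Bog}; see also \cite[Section III.3]{Ga}. The constant does not depend on the ball, by scaling.

\begin{lem}\label{lem:bog}
Let $B$ be a ball and let $g\in C_c^\infty(B)$ have integral zero. Then there is $w\in C_c^\infty(B;\R^n)$ with $\dv w=g$ and $\|D^mw\|_{L^p}\le c\|D^{m-1}g\|_{L^p}$.
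\end{lem}

The second is de Rham's theorem; see \cite[Chapter I, Proposition 1.1]{Te}.

\begin{lem}\label{lem:derham}
If $T\in\mathcal D'(\Omega;\R^n)$ vanishes on $C^\infty_{c,\sigma}(\Omega)$, then $T=D\pi$ for some $\pi\in\mathcal D'(\Omega)$.
\end{lem}

\section{A Hardy-type inequality on rough open sets}\label{sec:hardy}
In this section we prove Theorem \ref{thm:hardy}. Let $H_i$ be the convex hull of $\hB_i\setminus\Omega$. The next lemma shows that the mean value of $D^{m-1}v$, which is needed to estimate $v$ on $\hB_i$, is not needed on $H_i$.

\begin{lem}\label{lem:hull}
Let $v\in W^{m,p}_0(\Omega)$ and $g_i\coloneqq(\fint_{\hB_i}|D^mv|^q)^{1/q}$. For $0\le\ell\le m-2$ we have
\begin{description}
\item[(i)] $|D^\ell v|\le cr_i^{m-1-\ell}\big(|(D^{m-1}v)_i|+r_ig_i\big)$ in $\hB_i$;
\item[(ii)] $|D^\ell v|\le cr_i^{m-\ell}g_i$ in $H_i$.
\end{description}
\end{lem}

\begin{proof}
The map $L\coloneqq D^{m-2}P_iv$ is affine, and its derivative is $(D^{m-1}v)_i$. By \eqref{eq:vanish} and Lemma \ref{lem:poly} \textbf{(i)},
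\[
|L|\le cr_i^2g_i\quad\text{in }\hB_i\setminus\Omega .
\]
Since $|L|$ is convex, the same bound holds in $H_i$. Since $z_i\in\hB_i\setminus\Omega$, we also have
\[
|L|\le cr_i^2g_i+cr_i|(D^{m-1}v)_i|\quad\text{in }\hB_i .
\]
Using Lemma \ref{lem:poly} \textbf{(i)} once more, we obtain both assertions for $\ell=m-2$.

The sets $\hB_i$ and $H_i$ are convex, contain $z_i$, and have diameter at most $100r_i$. The derivatives of order less than $m-2$ vanish at $z_i$ by \eqref{eq:vanish}. Integration along segments starting at $z_i$ therefore gives the remaining cases, by downward induction on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Define
\[
\Phi\coloneqq\sum_jz_j\psi_j .
\]
By \textbf{(W2)}, \eqref{eq:partition} and \eqref{eq:glue},
\begin{equation}\label{eq:Phi}
\Phi(B_i)\subset H_i\subset\hB_i\quad\text{and}\quad|D\Phi|\le c(n).
\end{equation}
In particular $|\Phi(x)-x|\le c(n)\rho(x)$. Lemma \ref{lem:hull} \textbf{(ii)} and \textbf{(W1)} give $\rho^{-m}|v\circ\Phi|\le cg_i$ in $B_i$. We take the $p$-th power, integrate over $B_i$ and sum. Then \eqref{eq:hardy} follows from \eqref{eq:max}.
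\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We keep the assumptions \eqref{eq:standing} and fix $u\in\hV^{m,p}(\Omega)$. The field $u$ is continuous. Moreover $\dv u=0$ in all of $\R^n$, because $Du=0$ a.e.\ outside $\Omega$.

The proof has four parts. We construct cut-off functions in Subsection \ref{subsec:cutoff}, compare $u$ with its pull-back in Subsection \ref{subsec:pullback}, smooth the pressure in Subsection \ref{subsec:pressure}, and truncate it in Subsection \ref{subsec:conclusion}.

\subsection{Construction of cut-off functions}\label{subsec:cutoff}
Choose $u_k\in C_c^\infty(\Omega;\R^n)$, not necessarily solenoidal, with $\sum_k\|u_k-u\|_{W^{m,p}}<\infty$. The function
\[
f\coloneqq\chi_\Omega+|D^mu|+\sum_k|D^m(u_k-u)|
\]
belongs to $L^p(\R^n)$ and dominates $|D^mu|$ and all $|D^mu_k|$. We set
\[
G_i\coloneqq\Big(\fint_{\hB_i}f^q\Big)^{\frac1q}+\Big(\fint_{B_i}f^p\Big)^{\frac1p},\qquad
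b_i\coloneqq|(D^{m-1}u)_i|+r_iG_i>0 .
\]
By \eqref{eq:max} and \textbf{(W3)},
\begin{equation}\label{eq:G}
\sum_iG_i^p|B_i|<\infty .
\end{equation}
Lemma \ref{lem:hull} \textbf{(i)} and Lemma \ref{lem:poly} \textbf{(iii)} imply
\begin{equation}\label{eq:size}
\sup_{\hB_i}|u|\le cr_i^{m-1}b_i,\qquad
\Big(\fint_{B_i}|D^\ell u|^p\Big)^{\frac1p}\le cr_i^{m-1-\ell}b_i\quad(0\le\ell\le m-1).
\end{equation}

Let $\delta_{i,k}=1$ for $i\le k$ and $\delta_{i,k}=0$ for $i>k$. We define
\[
b_{i,k}\coloneqq\min\big\{b_i,\ |(D^{m-1}u_k)_i|+\delta_{i,k}r_iG_i\big\},\qquad
\omega_{i,k}\coloneqq\frac{b_{i,k}}{b_i},\qquad
\omega_k\coloneqq\sum_i\omega_{i,k}\psi_i .
\]
The oscillation of $\omega_k$ is measured by
\[
e_{i,k}\coloneqq\frac{b_i}{r_i}\max_{j\in A_i}|\omega_{j,k}-\omega_{i,k}|,\qquad
E_k\coloneqq\Big(\sum_ie_{i,k}^p|B_i|\Big)^{\frac1p}.
\]
Indeed, \eqref{eq:glue} shows that
\begin{equation}\label{eq:Domega}
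b_i|D^a\omega_k|\le cr_i^{1-a}e_{i,k}\quad\text{in }B_i,\quad 1\le a\le m .
\end{equation}

\begin{lem}\label{lem:cutoff}
We have $\omega_k\in C_c^\infty(\Omega)$ and $0\le\omega_k\le1$. As $k\to\infty$,
\begin{description}
\item[(i)] $\omega_k\to1$ pointwise in $\Omega$, and $E_k\to0$;
\item[(ii)] $\omega_ku\to u$ in $W^{m,p}$;
\item[(iii)] $\|\rho^{\ell+1-m}D^\ell\dv(\omega_ku)\|_{L^p(\Omega)}\to0$ for $0\le\ell\le m-1$.
\end{description}
\end{lem}

\begin{proof}
Clearly $0\le\omega_{i,k}\le1$. If $i>k$ and $B_i$ does not meet $\supp u_k$, then $\omega_{i,k}=0$. By \textbf{(W3)}, the sum defining $\omega_k$ is therefore finite.

\noindent\textbf{(i)}: for fixed $i$ we have $(D^{m-1}u_k)_i\to(D^{m-1}u)_i$, and hence $\omega_{i,k}\to1$. Thus $\omega_k\to1$ pointwise and $e_{i,k}\to0$ for each $i$. Let $j\in A_i$. Lemma \ref{lem:poly} \textbf{(ii)}, applied to $u$ and to $u_k$, gives
\[
|b_i-b_j|+|b_{i,k}-b_{j,k}|\le cr_i(G_i+G_j).
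\]
Since
\[
b_i(\omega_{i,k}-\omega_{j,k})=(b_{i,k}-b_{j,k})+\omega_{j,k}(b_j-b_i),
\]
it follows that $e_{i,k}\le c\sum_{j\in A_i}G_j$ for all $k$. In view of \eqref{eq:G}, \textbf{(W2)} and \textbf{(W3)}, dominated convergence for series gives $E_k\to0$.

\noindent\textbf{(ii)} and \textbf{(iii)}: by \eqref{eq:size}, \eqref{eq:Domega} and \textbf{(W1)},
\begin{equation}\label{eq:product}
\big\|\rho^{a+\ell-m}|D^a\omega_k||D^\ell u|\big\|_{L^p(\Omega)}\le cE_k\quad\text{for }1\le a\le m,\ 0\le\ell\le m-1 .
\end{equation}
The Leibniz rule and the case $a+\ell=m$ of \eqref{eq:product} yield
\[
\|D^m(\omega_ku-u)\|_{L^p}\le\|(1-\omega_k)D^mu\|_{L^p(\Omega)}+cE_k\to0 .
\]
This is \textbf{(ii)}. Since $\dv(\omega_ku)=u\cdot D\omega_k$, the Leibniz rule and \eqref{eq:product} also give \textbf{(iii)}.
\end{proof}

\subsection{Estimates of the pulled-back field}\label{subsec:pullback}
We identify a vector field $v$ with the $(n-1)$-form $\iota_v(dx_1\wedge\dots\wedge dx_n)$, where $\iota$ denotes the interior product. If $U$ is the form associated with $u$, then $dU=(\dv u)\,dx=0$, and $d\zeta\wedge U=(u\cdot D\zeta)\,dx$ for every smooth function $\zeta$. Let $\widetilde u$ be the continuous field on $\Omega$ associated with the pull-back $\Phi^*U$. By \eqref{eq:Phi} we have $|\widetilde u|\le c|u\circ\Phi|$, so Theorem \ref{thm:hardy} gives
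\begin{equation}\label{eq:utilde}
\rho^{-m}\widetilde u\in L^p(\Omega).
\end{equation}

\begin{lem}\label{lem:pullback}
Let $\zeta\in C^\infty(\Omega)$ satisfy $\rho^mD\zeta\in L^{p'}(\Omega)$. Then $|\widetilde u||D\zeta|\in L^1(\Omega)$ and
\[
\lim_{k\to\infty}\int_\Omega\omega_ku\cdot D\zeta=\int_\Omega\widetilde u\cdot D\zeta .
\]
\end{lem}

\begin{proof}
The integrability follows from \eqref{eq:utilde}. Put $\Theta(t,x)\coloneqq x+t(\Phi(x)-x)$ for $(t,x)\in[0,1]\times\Omega$, and define an $(n-2)$-form on $\Omega$ by
\[
W\coloneqq\int_0^1\iota_{\partial_t}\Theta^*U\,dt .
\]
We claim that
\begin{equation}\label{eq:homotopy}
\int_\Omega\omega_k(\widetilde u-u)\cdot D\zeta=\int_\Omega d\omega_k\wedge d\zeta\wedge W .
\end{equation}
For a smooth closed form $U$, the homotopy formula gives $\Phi^*U-U=dW$. Then \eqref{eq:homotopy} follows from Stokes' theorem applied to the compactly supported form $\omega_k\,d\zeta\wedge W$. In general we apply this to the mollifications of $U$, keeping $\omega_k$ fixed. They are closed in $\R^n$ and converge to $U$ locally uniformly. Neither side of \eqref{eq:homotopy} contains derivatives of $U$, so the identity passes to the limit.

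For $x\in B_i$, \eqref{eq:Phi} shows that $\Theta(t,x)\in\hB_i$, $|\partial_t\Theta|\le cr_i$ and $|D_x\Theta|\le c$. Together with \eqref{eq:size} and \eqref{eq:Domega}, this gives
\[
|W||D\omega_k|\le cr_i^mb_i|D\omega_k|\le c\rho^me_{i,k}\quad\text{in }B_i .
\]
By H\"older's inequality and \textbf{(W3)}, the right-hand side of \eqref{eq:homotopy} is at most $cE_k\|\rho^mD\zeta\|_{L^{p'}(\Omega)}$ in absolute value, and so it tends to zero. Finally, $\int\omega_k\widetilde u\cdot D\zeta\to\int\widetilde u\cdot D\zeta$ by dominated convergence.
\end{proof}

\subsection{Weighted mean values of the pressure}\label{subsec:pressure}
Let $T$ be a bounded linear functional on $W^{m,p}_0(\Omega;\R^n)$ that vanishes on $V^{m,p}(\Omega)$. By the Hahn--Banach theorem there is an array $F\in L^{p'}(\Omega)$ with $T(v)=\int_\Omega F\cdot D^mv$. By Lemma \ref{lem:derham} there is $\pi\in\mathcal D'(\Omega)$ with
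\[
T(v)=-\langle\pi,\dv v\rangle\quad\text{for }v\in C_c^\infty(\Omega;\R^n).
\]
The weights $\eta_i$ are test functions, so the weighted mean values of $\pi$ make sense. We define
\[
\bar\pi\coloneqq\sum_i\langle\pi,\eta_i\rangle\psi_i\in C^\infty(\Omega).
\]

\begin{lem}\label{lem:pressure}
The function $\bar\pi$ has the following properties:
\begin{description}
\item[(i)] $\|\rho^mD\bar\pi\|_{L^{p'}(\Omega)}\le c\|F\|_{L^{p'}(\Omega)}$.
\item[(ii)] If $v\in W^{m,p}(\R^n;\R^n)$ has compact support in $\Omega$, then
\[
\Big|T(v)-\int_\Omega v\cdot D\bar\pi\Big|\le c\|F\|_{L^{p'}(\Omega)}\sum_{\ell=0}^{m-1}\|\rho^{\ell+1-m}D^\ell\dv v\|_{L^p(\Omega)} .
\]
\end{description}
\end{lem}

\begin{proof}
By Lemma \ref{lem:bog}, every $g\in C_c^\infty(5B_i)$ with integral zero satisfies
\begin{equation}\label{eq:local}
|\langle\pi,g\rangle|\le c\|F\|_{L^{p'}(5B_i)}\|D^{m-1}g\|_{L^p}.
\end{equation}

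\noindent\textbf{(i)}: for $j\in A_i$ we take $g=\eta_j-\eta_i$. By \eqref{eq:partition} and \textbf{(W2)}, $\|D^{m-1}g\|_{L^p}\le cr_i^{1-m}|B_i|^{-1/p'}$. Hence \eqref{eq:local} and \eqref{eq:glue} give
\[
|D\bar\pi|\le cr_i^{-m}|B_i|^{-\frac1{p'}}\|F\|_{L^{p'}(5B_i)}\quad\text{in }B_i .
\]
The assertion follows from \textbf{(W1)} and \textbf{(W3)}.

\noindent\textbf{(ii)}: by mollification we may assume that $v$ is smooth. Let $g=\dv v$. Since $(g)_i\psi_i=(\int g\psi_i)\eta_i$, we have
\[
T(v)-\int_\Omega v\cdot D\bar\pi=-\langle\pi,g\rangle+\int_\Omega\bar\pi g=-\sum_i\big\langle\pi,\psi_i(g-(g)_i)\big\rangle ,
\]
and the sum is finite. Each function $\psi_i(g-(g)_i)$ has integral zero, and
\[
\big\|D^{m-1}\big(\psi_i(g-(g)_i)\big)\big\|_{L^p}\le c\sum_{\ell=0}^{m-1}r_i^{\ell+1-m}\|D^\ell g\|_{L^p(B_i)} .
\]
We apply \eqref{eq:local} to each term and sum, using H\"older's inequality, \textbf{(W1)} and \textbf{(W3)}.
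\end{proof}

\subsection{Conclusion via truncation of the pressure}\label{subsec:conclusion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Hahn--Banach theorem, it is enough to show that $T(u)=0$ for every $T$ as in Subsection \ref{subsec:pressure}. We apply Lemma \ref{lem:pressure} \textbf{(ii)} to $v=\omega_ku$ and use Lemma \ref{lem:cutoff}. Lemma \ref{lem:pullback} applies to $\bar\pi$ by Lemma \ref{lem:pressure} \textbf{(i)}. Hence
\begin{equation}\label{eq:Tu}
T(u)=\lim_{k\to\infty}T(\omega_ku)=\lim_{k\to\infty}\int_\Omega\omega_ku\cdot D\bar\pi=\int_\Omega\widetilde u\cdot D\bar\pi .
\end{equation}

For $\lambda>0$ let $\pi_\lambda\coloneqq\lambda\arctan(\bar\pi/\lambda)$. This function is smooth and bounded, and $|D\pi_\lambda|\le|D\bar\pi|$. Lemma \ref{lem:pullback} and an integration by parts give
\[
\int_\Omega\widetilde u\cdot D\pi_\lambda=\lim_{k\to\infty}\int_\Omega\omega_ku\cdot D\pi_\lambda=-\lim_{k\to\infty}\int_\Omega\pi_\lambda\dv(\omega_ku)=0 .
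\]
The last equality holds because $\dv(\omega_ku)\to0$ in $L^p$ and $|\Omega|<\infty$.

As $\lambda\to\infty$, we have $D\pi_\lambda\to D\bar\pi$ pointwise, and $|\widetilde u||D\bar\pi|$ is an integrable majorant. Therefore the right-hand side of \eqref{eq:Tu} is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:counter} and the corollaries}\label{sec:counter}
We now assume \eqref{eq:range} instead of \eqref{eq:standing}. The norm of $W^{m,p}(\R^n;\R^n)$ is denoted by $\|\cdot\|$. Three sequences will be chosen, in this order: the frequencies $N_j$ of the channels, their widths $\varepsilon_j$, and the meshes $\delta_j$ of the nets on their walls.

\subsection{Setting of exponents and functionals}\label{subsec:setting}
Put
\[
\mu\coloneqq\Big\lfloor\frac{m-1}2\Big\rfloor\ge1,\qquad\gamma\coloneqq2\mu+1,\qquad\kappa\coloneqq\lceil(m-\mu)p\rceil .
\]
By \eqref{eq:range} we have $2\le m-\mu=\lfloor m/2\rfloor+1\le\lfloor n/p\rfloor$. Since $p>1$, it follows that
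\begin{equation}\label{eq:exponents}
2\mu+1\le m,\qquad 3\le\kappa\le n,\qquad (m-\mu)p\le\kappa<(m-\mu+1)p .
\end{equation}
We write $x=(t,s,y)\in\R\times\R\times\R^{n-2}$, and accordingly $w=(w^1,w^2,w')$ for vector fields. Let $\vartheta(t)\coloneqq e^{-1/t}$ for $t>0$ and $\vartheta(t)\coloneqq0$ for $t\le0$.

Fix $Z\in C_c^\infty((-1,2)\times(-1,1)^{n-1})$ with $Z=1$ on $[0,1]\times[-\frac12,\frac12]^{n-1}$. For a smooth function $\Gamma=\Gamma(t,y)$ we define
\begin{equation}\label{eq:uGamma}
\Psi_\Gamma(x)\coloneqq Z(x)\int_0^{\vartheta(t)s}\big(r^2-\Gamma(t,y)\big)^\mu\,dr,\qquad
u_\Gamma\coloneqq(\partial_s\Psi_\Gamma,-\partial_t\Psi_\Gamma,0).
\end{equation}
The field $u_\Gamma$ is smooth and solenoidal in $\R^n$. It vanishes for $t\le0$ and outside $\supp Z$. There is a constant $C_0>0$ such that
\begin{equation}\label{eq:C0}
\|u_\Gamma\|\le C_0\quad\text{whenever }\|\Gamma\|_{C^{m+1}}\le1 .
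\end{equation}
For $j\ge1$ we set
\[
\tau_j\coloneqq\frac{2^{-j}}{6C_0},\qquad L_j\coloneqq\big[2^{-j},\tfrac54\,2^{-j}\big],\qquad I_j\coloneqq\big[2^{-j-1},\tfrac54\,2^{-j}\big]\supset L_j\cup L_{j+1}.
\]

Fix a nonnegative $a_0\in C_c^\infty((-\frac12,\frac12)^{n-2})$ with $\int a_0^\gamma=1$. For a bounded measurable function $\lambda=\lambda(y)$ that vanishes outside $\supp a_0$, let
\[
\Lambda_j(\lambda;w)\coloneqq\fint_{L_j}\vartheta(t)^{-\gamma}\int_{\R^{n-2}}\lambda(y)\,\partial_s^{2\mu}w^1(t,0,y)\,dy\,dt,\qquad
\Lambda_j(w)\coloneqq\Lambda_j(a_0^\gamma;w).
\]
By \eqref{eq:exponents}, $\partial_s^{2\mu}w^1\in W^{1,p}(\R^n)$ for $w\in W^{m,p}$. Hence the trace on $\{s=0\}$ exists, and these are bounded functionals on $W^{m,p}(\R^n;\R^n)$. Where $Z=1$, we have $u_\Gamma^1=\vartheta(\vartheta^2s^2-\Gamma)^\mu$ and $\partial_s^{2\mu}u^1_\Gamma=(2\mu)!\,\vartheta^\gamma$. Thus, for every $\Gamma$,
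\begin{equation}\label{eq:Lambda-u}
\Lambda_1(u_\Gamma)=(2\mu)!\ge2 .
\end{equation}

\subsection{Construction of the channels}\label{subsec:channels}
Let $\alpha$ and $\beta$ be nonnegative smooth $1$-periodic functions on $\R$ with disjoint supports and $\int_0^1\alpha^\gamma=\int_0^1\beta^\gamma=1$. Given positive integers $N_j$, we put
\[
a_j(y)\coloneqq a_0(y)\,\alpha(N_jy_1)\,\beta(N_{j+1}y_1)\quad\text{for }j\ge1 .
\]
The supports of $a_j$ and $a_{j+1}$ are disjoint. Nevertheless, the two functions can be made to measure almost the same quantity.

\begin{lem}\label{lem:interlace}
The integers $N_j$ can be chosen so that
\[
|\Lambda_i(a_j^\gamma;w)-\Lambda_i(w)|\le2\tau_j\|w\|
\]
for all $j\ge1$, $i\in\{j,j+1\}$ and $w\in W^{m,p}(\R^n;\R^n)$.
\end{lem}

\begin{proof}
Since $p>1$, the trace operator from $W^{1,p}(\R^n)$ to $L^1(L_i\times\supp a_0)$ is compact. Consequently, if $\lambda_N\to0$ weakly$^*$ in $L^\infty(\supp a_0)$, then the norm of the functional $\Lambda_i(\lambda_N;\cdot)$ tends to zero. Write $a_j^\gamma-a_0^\gamma=\lambda_j'+\lambda_j''$, where
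\[
\lambda_j'\coloneqq a_0^\gamma\big(\alpha^\gamma(N_jy_1)-1\big),\qquad
\lambda_j''\coloneqq a_0^\gamma\,\alpha^\gamma(N_jy_1)\big(\beta^\gamma(N_{j+1}y_1)-1\big).
\]
The function $\lambda_j'$ tends weakly$^*$ to zero as $N_j\to\infty$. For $j\ge2$ the same is true of $\lambda_{j-1}''$, once $N_{j-1}$ is fixed. We can therefore choose $N_1,N_2,\dots$ successively so that $\Lambda_i(\lambda_j';\cdot)$ and $\Lambda_i(\lambda_j'';\cdot)$ have norm at most $\tau_j$ for $i\in\{j,j+1\}$.
\end{proof}

We fix these integers. Take $\chi_j\in C_c^\infty((\frac38\,2^{-j},\frac32\,2^{-j}))$ with $0\le\chi_j\le1$ and $\chi_j=1$ near $I_j$. The supports of $\chi_i$ and $\chi_j$ are disjoint for $|i-j|\ge2$. Hence
\begin{equation}\label{eq:disjoint}
\text{the functions }\chi_j(t)a_j(y),\ j\ge1,\text{ have pairwise disjoint supports.}
\end{equation}
For $\varepsilon_j>0$ we define
\[
h_j(t,y)\coloneqq\frac{\varepsilon_j\chi_j(t)a_j(y)}{\vartheta(t)}\in C_c^\infty(\R^{n-1}),\qquad S_j\coloneqq I_j\times\supp a_j .
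\]
The $j$-th family of channels is the set $\{(t,y)\in S_j,\ |s|<h_j(t,y)\}$. The size of a smooth field $w$ on its walls is measured by
\[
R_j(w)\coloneqq\sum_{\pm}\sum_{\ell=0}^{\mu-1}\int_{S_j}|D^\ell w(t,\pm h_j(t,y),y)|\,dt\,dy .
\]
Below, $c_j$ denotes constants independent of $w$, $\varepsilon_j$ and $\delta_j$. The constants $c_j'$ may also depend on $\varepsilon_j$.

\begin{lem}\label{lem:flux}
Every $w\in C^\infty_{c,\sigma}(\R^n)$ satisfies
\[
|\Lambda_j(a_j^\gamma;w)-\Lambda_{j+1}(a_j^\gamma;w)|\le c_j\varepsilon_j^{1/p'}\|w\|+c_j'R_j(w).
\]
\end{lem}

\begin{proof}
We write $h=h_j$ and $w_\pm(t,y)=w(t,\pm h,y)$, and we consider the flux
\[
J(t)\coloneqq\int_{\R^{n-2}}\int_{-h}^hw^1\,ds\,dy,\qquad t\in I_j .
\]
Since $\partial_tw^1=-\partial_sw^2-\dv_yw'$, differentiation gives
\[
J'(t)=\int_{\supp a_j}\Big((w^1_++w^1_-)\partial_th+(w'_++w'_-)\cdot D_yh-(w^2_+-w^2_-)\Big)\,dy .
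\]
Therefore
\begin{equation}\label{eq:conservation}
\Big|\fint_{L_j}J-\fint_{L_{j+1}}J\Big|\le\int_{I_j}|J'|\le c_j'R_j(w).
\end{equation}

Next we relate $J$ to $\varphi\coloneqq\partial_s^{2\mu}w^1$. For fixed $(t,y)\in S_j$, let $Y(s)\coloneqq(s^2-h^2)^\mu$. Then $Y^{(2\mu)}=(2\mu)!$, and the derivatives of $Y$ of order less than $\mu$ vanish at $\pm h$. Integrating by parts $2\mu$ times, we find
\begin{equation}\label{eq:parts}
(2\mu)!\int_{-h}^hw^1\,ds=\int_{-h}^hY\varphi\,ds+\sum_{\ell=0}^{\mu-1}(-1)^\ell\Big[Y^{(2\mu-1-\ell)}\,\partial_s^\ell w^1\Big]_{s=-h}^{s=h}.
\end{equation}
The polynomial $Y$ has constant sign on $(-h,h)$. Its integral there is $\nu h^\gamma$, where $\nu\coloneqq\int_{-1}^1(r^2-1)^\mu\,dr\neq0$. Hence
\begin{equation}\label{eq:freeze}
\Big|\int_{-h}^hY\varphi\,ds-\nu h^\gamma\varphi(t,0,y)\Big|\le|\nu|h^\gamma\int_{-h}^h|\partial_s\varphi|\,ds .
\end{equation}
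On $S_j$ we have $h^\gamma=\varepsilon_j^\gamma\vartheta^{-\gamma}a_j^\gamma$. We divide \eqref{eq:parts} by $\nu\varepsilon_j^\gamma$, integrate in $y$, and average over $t\in L_i$, where $i\in\{j,j+1\}$. With \eqref{eq:freeze}, this gives
\[
\Big|\frac{(2\mu)!}{\nu\varepsilon_j^\gamma}\fint_{L_i}J-\Lambda_i(a_j^\gamma;w)\Big|\le c_j\int_{S_j}\int_{-h}^h|\partial_s\varphi|\,ds\,dt\,dy+c_j'R_j(w).
\]
The channels have volume at most $c_j\varepsilon_j$, and $\|\partial_s\varphi\|_{L^p}\le\|w\|$ by \eqref{eq:exponents}. By H\"older's inequality, the first term on the right is at most $c_j\varepsilon_j^{1/p'}\|w\|$. The assertion now follows from \eqref{eq:conservation}.
\end{proof}

With $c_j$ as in Lemma \ref{lem:flux}, we fix $\varepsilon_j>0$ so small that
\begin{equation}\label{eq:eps}
c_j\varepsilon_j^{1/p'}\le\tau_j,\qquad h_j<\frac12,\qquad\|(\varepsilon_j\chi_ja_j)^2\|_{C^{m+j}}\le2^{-j}.
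\end{equation}
Then
\[
\Gamma\coloneqq\sum_{j\ge1}(\varepsilon_j\chi_ja_j)^2
\]
is smooth on $\R^{n-1}$ and satisfies $\|\Gamma\|_{C^{m+1}}\le1$. We set $u\coloneqq u_\Gamma$.

By \eqref{eq:disjoint}, the compact set $S_j$ has an open neighborhood $O_j\subset(0,1)\times(-\frac12,\frac12)^{n-2}$ on which $\chi_j=1$ and $\Gamma=\varepsilon_j^2a_j(y)^2=\vartheta^2h_j^2$. In particular, $\partial_t\Gamma=0$ on $O_j$. Hence \eqref{eq:uGamma} gives
\begin{equation}\label{eq:u-wall}
u=\vartheta^{2\mu}(s^2-h_j^2)^\mu\,(\vartheta,-\vartheta's,0)\quad\text{for }(t,y)\in O_j,\ |s|<\tfrac12 .
\end{equation}

\subsection{Construction of the domain}\label{subsec:domain}
For $\delta_j>0$ we define the compact sets
\begin{align*}
X_j&\coloneqq\big\{\xi\in\delta_j\Z^{\kappa-1}\times\R^{n-\kappa}:\dist(\xi,S_j)\le n\delta_j\big\}\subset\R^{n-1},\\
K_j&\coloneqq\big\{(t,\pm h_j(t,y),y):(t,y)\in X_j\big\}\subset\R^n .
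\end{align*}
Thus $K_j$ is a net of codimension $\kappa$ on the two walls. It is finite if $\kappa=n$.

\begin{lem}\label{lem:net}
There is $\theta=\theta(m,p)>0$ such that every $w\in C_c^\infty(\R^n\setminus K_j;\R^n)$ satisfies
\[
R_j(w)\le c_j'\delta_j^\theta\|w\| .
\]
\end{lem}

\begin{proof}
Fix a sign and $\ell\le\mu-1$. Write $(t,y)=(\xi',\xi'')\in\R^{\kappa-1}\times\R^{n-\kappa}$, where $\xi''$ is absent if $\kappa=n$, and put
\[
v(s,\xi',\xi'')\coloneqq D^\ell w(t,s\pm h_j(t,y),y).
\]
The norm of $v$ in $W^{m-\mu+1,p}(\R^n)$ is at most $c_j'\|w\|$. By \eqref{eq:exponents}, the space $W^{m-\mu+1,p}(\R^\kappa)$ embeds into $C^{0,\theta}(\R^\kappa)$ for some $\theta\in(0,1)$.

Let $(\xi',\xi'')\in S_j$ and let $\xi^*$ be a point of $\delta_j\Z^{\kappa-1}$ nearest to $\xi'$. Then $|\xi^*-\xi'|\le n\delta_j$, so $(\xi^*,\xi'')\in X_j$ and $v(0,\xi^*,\xi'')=0$. It follows that
\[
|v(0,\xi',\xi'')|\le c\,\delta_j^\theta\|v(\cdot,\cdot,\xi'')\|_{W^{m-\mu+1,p}(\R^\kappa)} .
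\]
We integrate over $S_j$ and use H\"older's inequality and Fubini's theorem.
\end{proof}

By Lemmas \ref{lem:flux} and \ref{lem:net} and by \eqref{eq:eps}, we can fix $\delta_j$ so small that $X_j\subset O_j$ and
\begin{equation}\label{eq:link}
|\Lambda_j(a_j^\gamma;w)-\Lambda_{j+1}(a_j^\gamma;w)|\le2\tau_j\|w\|\quad\text{for all }w\in C^\infty_{c,\sigma}(\R^n\setminus K_j).
\end{equation}
We define
\[
K\coloneqq\bigcup_{j\ge1}K_j\subset Q,\qquad\Omega\coloneqq Q\setminus K .
\]
Since $t<\frac32\,2^{-j}$ on $K_j$, the union is locally finite in $Q$, and $K$ is relatively closed. Each $K_j$ is a compact subset of finitely many smooth graphs of dimension $n-\kappa\le n-3$.

\begin{lem}\label{lem:admissible}
The field $u$ belongs to $\hV^{m,p}(\Omega)$.
\end{lem}

\begin{proof}
We only have to show that $u\in W^{m,p}_0(\Omega;\R^n)$. By \eqref{eq:u-wall} and the inclusion $X_j\subset O_j$,
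\begin{equation}\label{eq:order}
D^\ell u=0\quad\text{on }K\quad\text{for }0\le\ell\le\mu-1 .
\end{equation}
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$. All derivatives of $u$ vanish on $\{t=0\}$, so $\chi(kt)u\to u$ in $W^{m,p}$ as $k\to\infty$. It is therefore enough to treat $v\coloneqq\chi(kt)u$ for a fixed $k$. This field has compact support in $Q$, and it also satisfies \eqref{eq:order}.

Let $K'$ be a finite union of sets $K_j$ that contains $K\cap\supp v$. For $0<r<1$, take a smooth function $\phi_r$ that equals $1$ near $K'$, is supported in $\{\dist(\cdot,K')<r\}$, and satisfies $|D^a\phi_r|\le cr^{-a}$ for $0\le a\le m$. Then $(1-\phi_r)v\in C_c^\infty(\Omega;\R^n)$. The support of $\phi_r$ has measure at most $Cr^\kappa$, where $C$ does not depend on $r$. On this support, Taylor's formula and \eqref{eq:order} give $|D^\ell v|\le Cr^{\mu-\ell}$ for $0\le\ell\le m$. Hence, by \eqref{eq:exponents},
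\[
\|\phi_rv\|^p\le Cr^{\kappa-(m-\mu)p}\le C .
\]
Since $\phi_rv\to0$ in $L^p$, the fields $(1-\phi_r)v$ converge weakly to $v$ in $W^{m,p}$ as $r\to0$. The subspace $W^{m,p}_0(\Omega;\R^n)$ is weakly closed, so it contains $v$.
\end{proof}

\subsection{Conclusion}\label{subsec:end}
\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $w\in C^\infty_{c,\sigma}(\Omega)$. Lemma \ref{lem:interlace} and \eqref{eq:link} give
\[
|\Lambda_j(w)-\Lambda_{j+1}(w)|\le6\tau_j\|w\|=\frac{2^{-j}}{C_0}\|w\|\quad\text{for all }j\ge1 .
\]
Since $w$ vanishes near $\{t=0\}$, we have $\Lambda_j(w)=0$ for large $j$. Summation over $j$ yields
\begin{equation}\label{eq:separate}
|\Lambda_1(w)|\le\frac{\|w\|}{C_0}.
\end{equation}
By continuity, \eqref{eq:separate} holds for all $w\in V^{m,p}(\Omega)$. On the other hand, $\|u\|\le C_0$ by \eqref{eq:C0}, and $\Lambda_1(u)\ge2$ by \eqref{eq:Lambda-u}. Hence $u\notin V^{m,p}(\Omega)$, while $u\in\hV^{m,p}(\Omega)$ by Lemma \ref{lem:admissible}.

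If $m=3$ and $\frac{n-1}2<p\le\frac n2$, then $\kappa=\lceil2p\rceil=n$. In this case each $K_j$ is finite, and $K$ is discrete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Theorem \ref{thm:main} shows that \textbf{(iii)} implies \textbf{(i)}, and \textbf{(i)} clearly implies \textbf{(ii)}. If $p\le n/2$, then \eqref{eq:range} holds with $m=3$. The set $Q\setminus K$ of Theorem \ref{thm:counter} is connected, because a relatively closed set of dimension less than $n-1$ does not disconnect a cube. Hence \textbf{(ii)} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stokes}]
Equip $W^{m,2}_0(\Omega;\R^n)$ with the inner product $\int D^mu\cdot D^mv$. By de Rham's theorem, $u$ solves \eqref{eq:stokes} for some $\pi$ if and only if $u\in\hV^{m,2}(\Omega)$ and
\[
\int_\Omega D^mu\cdot D^mw=\langle f,w\rangle\quad\text{for all }w\in V^{m,2}(\Omega).
\]
The Riesz representation theorem gives a solution in $V^{m,2}(\Omega)$. The solutions with $f=0$ form the orthogonal complement of $V^{m,2}(\Omega)$ in $\hV^{m,2}(\Omega)$. For $n\le3$ this complement is trivial by Theorem \ref{thm:main}. For $n\ge4$ and $m=3$ it is nontrivial on the domain of Theorem \ref{thm:counter}.
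\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{Bog} M.~E. Bogovski\u{\i}, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, \emph{Soviet Math. Dokl.} 20 (1979), 1094--1098.

\bibitem{DW} G.~Del Nin and B.~Wu, Approximation of divergence-free vector fields vanishing on rough planar sets, arXiv:2409.09880 (2024).

\bibitem{Ga} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{He} L.~I. Hedberg, Spectral synthesis in Sobolev spaces, and uniqueness of solutions of the Dirichlet problem, \emph{Acta Math.} 147 (1981), 237--264.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier (Grenoble)} 33 (1983), no.~4, 161--187.

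\bibitem{Hey} J.~G. Heywood, On uniqueness questions in the theory of viscous flow, \emph{Acta Math.} 136 (1976), 61--102.

\bibitem{Ka} Y.~Kaiho, On very weak solutions of certain elliptic systems with double phase growth, arXiv:2602.03044 (2026).

\bibitem{LS} O.~A. Ladyzhenskaya and V.~A. Solonnikov, Some problems of vector analysis, and generalized formulations of boundary value problems for the Navier--Stokes equation, \emph{Zap. Nauchn. Sem. LOMI} 59 (1976), 81--116.

\bibitem{Le} J.~L. Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.

\bibitem{MK} V.~A. Marchenko and E.~Ya. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, Boston, 2006.

\bibitem{Sc} S.~Schiffer, $L^\infty$-truncation of closed differential forms, \emph{Calc. Var. Partial Differential Equations} 61 (2022), no.~4; arXiv:2102.07568.

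\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{Te} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.
\end{thebibliography}

\end{document}
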